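# Wall-crossing for chainsaw quiver varieties: the Ohkawa–Shiraishi conjectures and an elliptic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohkawa and Yoshida compared the stable and co-stable vortex partition functions of the handsaw quiver of type $A_1$. We prove closed formulas in equivariant K-theory for every handsaw and chainsaw quiver, with arbitrary framing and with adjoint or fundamental matter. This proves the conjectures of Ohkawa and Shiraishi. We also solve the fundamental-matter relation explicitly, compute its cohomological limit, and prove an elliptic identity for balanced framings.

## 1. Introduction

### 1.1 Previous results

Ohkawa and Yoshida [OY] treated the $A_1$ handsaw quiver in cohomology. Their two partition functions differ by a power of $1\pm p$; the adjoint case was originally conditional on a combinatorial conjecture. The strongest related results I know are the following.

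* Ohkawa and Shiraishi [OS] proved the K-theoretic $A_1$ formulas. They identified them with the transformation of Kajihara [K] and the trigonometric limit of those in [LSW, HLNR]. Physical derivations, with some results for linear quivers, are in [HYY].
* For the chainsaw quiver with $N$ vertices, [OS] gives a recursive wall-crossing formula and conjectures closed forms. These are Conjecture 1.3 (adjoint matter) and Conjecture 1.5 (fundamental matter). Their adjoint formula for arbitrary framing, Theorem 1.4, is conditional on Conjecture 1.3.
* For $N=1$, the cohomological formulas are due to Ohkawa [O]. Arbesfeld, Kool and Laarakker [AKL] proved K-theoretic adjoint invariance for $N=1$, and more generally for Nakajima quiver varieties. The rank-one formula for $N=1$ is in [RW].

To my knowledge, the conjectures of [OS] were open for $N\ge2$. We prove them for all $N$.

### 1.2 Setting

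Fix $N\ge1$, with indices $i\in\mathbb Z/N$. Let $V,W$ be $\mathbb Z/N$-graded spaces with dimension vectors $v,r$. Write $\operatorname{Hom}^j$ for maps of degree $j$. Let $X_v$ be the variety of quadruples
$$A\in \operatorname{Hom}^0(V,V),\quad B\in \operatorname{Hom}^1(V,V),\quad I\in \operatorname{Hom}^0(W,V),\quad J\in \operatorname{Hom}^1(V,W)$$
with $[A,B]+IJ=0$.

The *stable* locus $X_v^+$ is where $I(W)$ generates $V$ under $A,B$. The *co-stable* locus $X_v^-$ is where $\ker J$ contains no nonzero $A,B$-invariant subspace. The chainsaw varieties are $M_v^\pm=X_v^\pm/G_v$, where $G_v=\prod_i GL(V_i)$. Taking $v_N=0$ gives the handsaw varieties of type $A_{N-1}$. Our signs $\pm$ are opposite to those of [OY].

Choose a homogeneous basis of $W$ indexed by $\alpha$, with degrees (*colours*) $c(\alpha)$. The torus $T$ with coordinates $q,\kappa,a=(a_\alpha)$ acts by
$$(A,B,I,J)\mapsto(q^{-1}A,\ \kappa^{-1}B,\ Ia^{-1},\ (q\kappa)^{-1}aJ).$$

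The following standard facts come from taking $\mathbb Z/N$-fixed loci in the ADHM spaces [Na, NY, FR]. The defining equation is transverse along $X_v^\pm$, and $X_v^\pm\to M_v^\pm$ is a principal bundle. The variety $M_v^\pm$ is smooth of pure dimension $\sum_i v_i(r_i+r_{i+1})$ and projective over $X_v/\!/G_v$.

The $T$-fixed points are indexed by tuples $\lambda=(\lambda^\alpha)$ of Young diagrams with $v_i$ boxes of colour $i$. The box $(j,k)\in\lambda^\alpha$, where $j,k\ge0$, has

* weight $a_\alpha q^j\kappa^k$ and colour $c(\alpha)+k$ for $M^+$;
* weight $a_\alpha q^{-j-1}\kappa^{-k-1}$ and colour $c(\alpha)-k-1$ for $M^-$.

We identify boxes with their weights. Let $V_i$ also denote the sum of the boxes of colour $i$, let $W_i=\sum_{c(\alpha)=i}a_\alpha$, and let $*$ invert weights. The cotangent character at $\lambda$ is
$$\Omega_\lambda=\sum_i\big[(q-1)V_iV_i^*+\kappa(1-q)V_iV_{i+1}^*+W_iV_i^*+q\kappa V_iW_{i+1}^*\big].\tag{1}$$

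Put $\varphi(w)=(1-tw)/(1-w)$. Choose Laurent polynomials
$$m_i(x)\in\operatorname{span}\{x^j:-r_i\le j\le r_{i+1}\}.$$
The partition functions are the following sums over the fixed points of $\bigsqcup_vM_v^\pm$:
$$Z^\pm_{\rm adj}=\sum_\lambda p^{v(\lambda)}\prod_{w\in\Omega_\lambda}\varphi(w),$$
$$Z^\pm_{\rm fund}=\sum_vZ_v^\pm p^v=\sum_\lambda p^{v(\lambda)}z_\lambda,\qquad z_\lambda=\frac{\prod_{x\in\lambda}m_{c(x)}(x)}{\prod_{w\in\Omega_\lambda}(1-w)}.$$
The standard choice of matter is
$$m_i(x)=\prod_{c(\alpha)=i}(1-\mu_\alpha/x)\prod_{c(\alpha)=i+1}(1-q\kappa x/\nu_\alpha).\tag{2}$$
General $m_i$ also allow fewer flavours and Chern–Simons terms.

We write
$$\Lambda=p_1\cdots p_N,\qquad p_{i,k}=p_i\cdots p_{i+k-1},\qquad r_{i,k}=r_i+\dots+r_{i+k-1},\qquad |r|=\textstyle\sum_i r_i.$$
Let $\operatorname{PE}[F]=\exp\sum_{n\ge1}F(q^n,\kappa^n,t^n,p^n)/n$. All series are formal in $p$, and $(x;q)_\infty=\exp\big(-\sum_{n\geq1} x^n/(n(1-q^n))\big)$.

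### 1.3 Results

**Theorem 1 (adjoint matter).** (a) For all $N$ and $r$,
$$\frac{Z^+_{\rm adj}}{Z^-_{\rm adj}}=\operatorname{PE}\left[\frac{\varphi(q)}{1-t^{|r|}\Lambda}\sum_{i=1}^N\sum_{k=1}^{N-1}\frac{t^{r_{i,k}}-t^{r_{i+1,k}}}{t-1}\,p_{i,k}\right].$$
In particular $Z^+_{\rm adj}=Z^-_{\rm adj}$ when all $r_i$ are equal.

(b) If $W$ is one-dimensional of colour $l$, then
$$Z^+_{\rm adj}=\operatorname{PE}\left[\frac{\varphi(q)}{1-t\Lambda}\Big(\sum_{k=1}^{N-1}p_{l,k}+\varphi(\kappa^N)\Lambda\Big)\right].$$
The same formula holds for $Z^-_{\rm adj}$ with $p_{l-k,k}$ in place of $p_{l,k}$.

For fundamental matter define
$$f_i(x)=\frac{m_i(x)}{\prod_{c(\alpha)=i}(1-a_\alpha/x)\prod_{c(\alpha)=i+1}(1-q\kappa x/a_\alpha)}.$$
The values $u_i=f_i(0)$ and $u_i'=f_i(\infty)$ are finite. Put $U=\Lambda\prod_iu_i$ and $U'=\Lambda\prod_iu_i'$.

**Theorem 2 (fundamental matter).** For all $N$, $r$ and $m_i$ as above,
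$$\frac1{(\kappa^NU;\kappa^N)_\infty}\sum_v\frac{Z_v^+p^v}{\prod_i(u_iq^{v_{i-1}-v_i}p_i;q)_\infty}=\frac1{(\kappa^NU';\kappa^N)_\infty}\sum_v\frac{Z_v^-p^v}{\prod_i(u_i'q^{v_{i+1}-v_i}p_i;q)_\infty}.\tag{3}$$
This relation has the explicit solution
$$Z^+_{\rm fund}=\frac{(U;\kappa^N)_\infty}{(\kappa^NU';\kappa^N)_\infty}\sum_{v,n\in\mathbb Z_{\ge0}^N}Z_v^-p^{v+n}\prod_i\prod_{k=1}^{n_i}\frac{u_i'q^{v_{i+1}-v_i}-u_iq^{v_{i-1}-v_i+n_{i-1}-n_i+k}}{1-q^k}.\tag{4}$$

**Theorem 3 (elliptic genus).** Let $\theta(x)=\prod_{j\ge0}(1-\tau^jx)(1-\tau^{j+1}/x)$. Suppose that $r_i=r_{i+1}\ge1$ whenever $v_i>0$. Then
$$\sum_{\lambda\in(M_v^+)^T}\prod_{w\in\Omega_\lambda}\frac{\theta(tw)}{\theta(w)}=\sum_{\lambda\in(M_v^-)^T}\prod_{w\in\Omega_\lambda}\frac{\theta(tw)}{\theta(w)}.$$

For the $A_1$ handsaw this is the elliptic identity of [LSW, HLNR]. See [L] for other invariance results for elliptic genera.

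To pass to cohomology, use (2), write each of $q,\kappa,t,a_\alpha,\mu_\alpha,\nu_\alpha$ as $x=e^{-\hbar\bar x}$, and let $\hbar\to0$. The limits $H^\pm$ of $Z^\pm$ are generating series of integrals of Euler classes. Define $s_i$ by $u_i/u_i'=q^{s_i}$, and put
$$y_i=\frac{1+p_{i,1}+\dots+p_{i,N-1}}{1-\Lambda}.$$

**Corollary 4.** We have
$$H^+_{\rm adj}=H^-_{\rm adj}\prod_{i=1}^N\prod_{k\ge1}(1-p_{i,k})^{(r_{i+k}-r_i)(1+\bar t/\bar q)},$$
$$H^+_{\rm fund}(p)=(1-\Lambda)^{-\bar q\sum_is_i/(N\bar\kappa)}\ \prod_iy_i^{s_i}\cdot H^-_{\rm fund}(\tilde p),\qquad\tilde p_i=p_i\frac{y_{i+1}}{y_{i-1}}.$$

The case $N=2$, $p_2=0$ is the wall-crossing theorem of [OY], after renaming parameters and, for fundamental matter, replacing $p_1$ by $(-1)^{r_2}p$. For $N\ge3$ a birational change of the variables $p_i$ appears.

Theorem 1 and formula (3) prove the conjectures of [OS]; §6 gives the dictionary. Formula (4), Theorem 3 and the second formula of Corollary 4 go beyond those conjectures. Intermediate stability chambers are not treated here.

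**Methods.** The proof of Theorem 1 uses the stratification familiar from motivic wall-crossing for framed objects [Mo], together with the Feit–Fine count of commuting pairs [FF]. Motivic Chern classes let us keep all equivariant parameters. The proof of Theorem 2 uses a contour integral of Nekrasov type (cf. [FM]). The idea that wall-crossing comes from its poles at $0$ and $\infty$ is taken from physics, for example [HYY].

## 2. An additive equivariant genus

Varieties are reduced and quasi-projective. We use the equivariant motivic Chern class ([AMSS, Theorem 4.2] and [FRW], extending Brasselet–Schürmann–Yokura) in the following form.

> Let $\mathbb A$ be a $T$-module. There is a homomorphism $MC$ from the Grothendieck group of $T$-varieties over $\mathbb A$ to $K_T(\mathbb A)[t]$ such that $MC(Y\xrightarrow{\pi}\mathbb A)=\pi_*\sum_k(-t)^k\Omega_Y^k$ whenever $Y$ is smooth and $\pi$ is proper.

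Call such $Y\to\mathbb A$ *generators*. By equivariant compactification, resolution and induction on dimension, the class of any $X\to\mathbb A$ is an integer combination of generators. Their images can be taken inside the closure of the image of $X$.

A *gauge* on a $T$-variety $X$ is an equivariant map $\pi:X\to\mathbb A$ to a $T$-module with $\mathbb A^T=0$. Define
$$[X]=\frac{MC(X\to\mathbb A)|_0}{\prod_{w\in\mathbb A^*}(1-w)}.$$
This is additive over invariant stratifications. For a generator $Y$, the fixed locus is complete, and localization gives
$$[Y]=\sum_{F\subset Y^T}\chi\left(F,\frac{\sum_k(-t)^k\Omega^k_Y|_F}{\sum_k(-1)^k\wedge^kN_F^*}\right),\tag{5}$$
summed over the components $F$. The right side does not involve $\pi$.

Two gauges on $X$ are *equivalent* if they are bounded, in the classical sense, on the same subsets of $X$. Let $e(X)$ be the ordinary compactly supported $\chi_{-t}$-genus, so that $e(\mathbb C^k)=t^k$.

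**Lemma 5.**

1. Equivalent gauges give the same $[X]$.
2. With the product gauge, $[X\times X']=[X][X']$.
3. If a coordinate of $T$ acts trivially on $\mathbb A$, then $[X]$ is independent of that coordinate. For the zero gauge, $[X]=e(X)$.
4. Let $E\to E'$ be a surjection of equivariant vector bundles on $X$, with kernel of rank $k$. If the gauge on $E$ is pulled back from $E'$, then $[E]=t^k[E']$. The frame bundle of a rank $k$ equivariant bundle, with gauge pulled back from $X$, has class $e(GL_k)[X]$.
5. Let a group $G$ act on $X$, commuting with $T$ and preserving the gauge. Let $X\to G/H$ be $G$-equivariant and $T$-invariant, with fibre $F$. If $G\to G/H$ is Zariski locally trivial, then $[X]=[F]\,e(G)/e(H)$.

*Proof.* (1) Let $C$ be the closure of the image of $(\pi,\pi')$ in $\mathbb A\times\mathbb A'$. The Zariski and classical closures agree, so equivalence makes both projections of $C$ proper. A generator with image in $C$ is therefore also a generator over $\mathbb A$ and over $\mathbb A'$. Apply (5).

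(2) This holds for generators by (5).

(3) By definition, $[X]$ is a Laurent polynomial in that coordinate. For a generator, (5) has finite limits as the coordinate tends to $0$ and to $\infty$, because $\varphi$ does. So $[X]$ is constant in it. For the zero gauge we may therefore set all coordinates equal to $1$.

(4) By Sumihiro's theorem, stratify $X$ into smooth invariant affine pieces. On these, equivariant surjections split. After refining the stratification, each bundle has a basis of $T$-eigensections. The spaces in question are then $E'\times\mathbb C^k$ and $X\times GL_k$ with diagonal actions. Apply (2) and (3).

(5) Local sections of $G\to G/H$ give $T$-equivariant local trivializations that preserve the gauge. Apply (2) and (3). ∎

The ring $\mathbb C[X_v]^{G_v}$ is generated by traces along oriented cycles and by matrix entries of $J\sigma(A,B)I$, where $\sigma$ is a word [LP]. These functions have nontrivial $T$-weights. A finite generating set thus defines a gauge on $X_v$ and its subvarieties, and a proper gauge on $M_v^\pm$. It has the following property.

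$(\ast)$ *The gauge is bounded on a subset if and only if, for each word $\sigma$, the eigenvalues of $\sigma(A,B)$ and the entries of $J\sigma(A,B)I$ are bounded on it.*

Put $g_v=e(G_v)$. The space $X_v^\pm$ is the fibre product of the frame bundles of the tautological bundles on $M_v^\pm$. So (5) and Lemma 5(4) give
$$Z^\pm_{\rm adj}=\sum_v[M_v^\pm]p^v=\sum_v\frac{[X_v^\pm]}{g_v}p^v.$$

## 3. Proof of Theorem 1

Let $C_d$ be the variety $X_d$ for $W=0$, that is, the variety of graded commuting pairs. Put $\mathcal C(p)=\sum_d[C_d]p^d/g_d$.

### 3.1 Two stratifications

**Proposition 6.**
$$Z^+_{\rm adj}(p)\ \mathcal C\big((t^{r_{i+1}}p_i)_i\big)=\sum_v\frac{[X_v]}{g_v}p^v=Z^-_{\rm adj}(p)\ \mathcal C\big((t^{r_i}p_i)_i\big).$$

*Proof.* Stratify $X_v$ by the dimension vector $v'=v-d$ of the subspace $V'$ generated by $I(W)$. The stratum $S_d$ maps $T$-invariantly to a product of Grassmannians, whose genus is $g_v/(g_{v'}g_dt^{v'\cdot d})$.

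Fix $V'$ and a graded complement $V''$. The fibre $F$ consists of the solutions of the form
$$A=\begin{pmatrix}A'&\alpha\\0&A''\end{pmatrix},\quad B=\begin{pmatrix}B'&\beta\\0&B''\end{pmatrix},\quad I=\begin{pmatrix}I'\\0\end{pmatrix},\quad J=(J'\ \ \gamma).$$
The conditions are $(A',B',I',J')\in X^+_{v'}$, $(A'',B'')\in C_d$, and
$$A'\beta-\beta A''+\alpha B''-B'\alpha+I'\gamma=0\quad\text{in }\operatorname{Hom}^1(V'',V').$$

The left side is a surjective linear function of $(\alpha,\beta,\gamma)$. Indeed, suppose $\xi\in\operatorname{Hom}^{-1}(V',V'')$ annihilates its image under the trace pairing. Then
$$\xi A'=A''\xi,\qquad\xi B'=B''\xi,\qquad\xi I'=0,$$
and stability forces $\xi=0$.

Hence $F$ is an equivariant vector bundle over $X^+_{v'}\times C_d$ of rank $v'\cdot d+\sum_id_ir_{i+1}$. By $(\ast)$, its gauge is equivalent to the pullback of the product gauge. Lemma 5 gives
$$\frac{[S_d]}{g_v}=\frac{[X^+_{v'}]}{g_{v'}}\,\frac{[C_d]}{g_d}\,t^{\sum_id_ir_{i+1}}.$$
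This proves the first equality.

For the second, stratify by the dimension vector $d$ of the largest invariant subspace $V''\subset\ker J$. The quotient $V'$ is co-stable. The off-diagonal equation is now
$$A''\beta-\beta A'+\alpha B'-B''\alpha+\gamma J'=0\quad\text{in }\operatorname{Hom}^1(V',V''),$$
with $\gamma\in\operatorname{Hom}^0(W,V'')$. An annihilator of its image is an intertwiner $\xi:V''\to V'$ with $J'\xi=0$, and it vanishes by co-stability. The resulting bundle has rank $v'\cdot d+\sum_id_ir_i$, and we conclude as before. ∎

### 3.2 Commuting pairs

For a commuting pair, the Fitting decomposition $V=\operatorname{im}B^n\oplus\ker B^n$, with $n\gg0$, is graded and $A$-invariant. Apply Lemma 5(5) to the varieties of graded splittings, and use $(\ast)$. This gives
$$\mathcal C=\mathcal C^{\rm inv}\,\mathcal C^{\rm nil},$$
where the factors count pairs with $B$ invertible and with $B$ nilpotent. If $B$ is invertible, all $d_i$ are equal. So $\mathcal C^{\rm inv}$ is a series in $\Lambda$.

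Let $T$ act on $\mathfrak{gl}_m$ by the scalar $q^{-1}$, and use the characteristic polynomial as gauge. Put $\mathcal E(z)=\sum_m[\mathfrak{gl}_m]z^m/e(GL_m)$.

**Proposition 7.** We have $\mathcal C^{\rm nil}=\prod_{i=1}^N\prod_{k\ge1}\mathcal E(p_{i,k})$ and $\mathcal E(z)=\operatorname{PE}[\varphi(q)z/(t-1)]$.

*Proof.* The $G_d$-orbits $\mathcal O$ of nilpotent $B$ are classified by the multiplicities $m_{i,k}$ of Jordan strings of length $k$ starting in degree $i$. Each orbit is $T$-stable, and $p^d=\prod p_{i,k}^{m_{i,k}}$. On $\mathcal O$ we have equivariant bundles
$$\mathcal M_{i,k}=\big(\ker B^k/(\ker B^{k-1}+B\ker B^{k+1})\big)_i$$
of ranks $m_{i,k}$.

The commuting pairs with $B\in\mathcal O$ form a vector bundle $C_{\mathcal O}$, whose fibre is the graded centralizer algebra of $B$. This algebra surjects onto $\prod\operatorname{End}(\mathcal M_{i,k})$. The kernel is its radical; let $h$ be its dimension.

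The eigenvalues of $A$ are those of its images on the $\mathcal M_{i,k}$, and every word containing $B$ is nilpotent. By $(\ast)$, the gauge is therefore equivalent to the characteristic polynomials of these images.

Over the frame bundles of the $\mathcal M_{i,k}$, the bundle $\prod\operatorname{End}(\mathcal M_{i,k})$ becomes a product with $\prod\mathfrak{gl}_{m_{i,k}}$. Lemma 5(1)–(4) then gives
$$[C_{\mathcal O}]=t^h\,e(\mathcal O)\prod[\mathfrak{gl}_{m_{i,k}}].$$
The stabilizer of $B$ is an extension of $\prod GL_{m_{i,k}}$ by a unipotent group of dimension $h$. Its torsors are Zariski locally trivial, so
$$g_d=e(\mathcal O)\,t^h\prod e(GL_{m_{i,k}}).$$
Dividing and summing over orbits proves the first claim.

For the second claim, take $N=2$, $(r_1,r_2)=(1,0)$, $p_1=z$ and $p_2=0$. Then $Z^-_{\rm adj}=1$. For each $n$ there is one stable fixed point, and (1) gives $\Omega_\lambda=q+\dots+q^n$. By the $q$-binomial theorem,
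$$Z^+_{\rm adj}=\sum_n\frac{(tq;q)_n}{(q;q)_n}z^n=\operatorname{PE}[\varphi(q)z].\tag{6}$$
Proposition 6 now reads $\operatorname{PE}[\varphi(q)z]\,\mathcal E(z)=\mathcal E(tz)$. Together with $\mathcal E(0)=1$, this determines $\mathcal E$. ∎

*Proof of Theorem 1(a).* Both substitutions in Proposition 6 send $\Lambda$ to $t^{|r|}\Lambda$, so $\mathcal C^{\rm inv}$ cancels. Thus
$$\frac{Z^+_{\rm adj}}{Z^-_{\rm adj}}=\prod_{i=1}^N\prod_{k\ge1}\frac{\mathcal E(t^{r_{i,k}}p_{i,k})}{\mathcal E(t^{r_{i+1,k}}p_{i,k})}.$$
The factors with $N\mid k$ equal $1$. Replacing $k$ by $k+N$ multiplies both arguments by $t^{|r|}\Lambda$. Insert the formula for $\mathcal E$ and sum the geometric series. ∎

### 3.3 Proof of Theorem 1(b)

Write $Z_N(\kappa,p)$ for the rank-one series $Z^+_{\rm adj}$. In rank one, stability implies $J=0$ [Na, Chapter 2]. So $X_v^+$ consists of commuting pairs with a cyclic vector in $V_l$.

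The Fitting projectors are polynomials in $B$. Hence a vector is cyclic exactly when both of its components are cyclic. As in §3.2, this gives $Z_N=Z_N^{\rm inv}Z_N^{\rm nil}$.

Where $B$ is invertible, the map $(A,B,I)\mapsto(A|_{V_l},B^N|_{V_l},I)$ identifies the moduli space with the corresponding one for $N=1$. It replaces $\kappa$ by $\kappa^N$, and the gauges are equivalent by $(\ast)$. So $Z_N^{\rm inv}(\kappa,p)=Z_1^{\rm inv}(\kappa^N,\Lambda)$.

Where $B$ is nilpotent, the gauge is equivalent to the characteristic polynomial of $A$. By Lemma 5(3), $Z_N^{\rm nil}$ is independent of $\kappa$. Therefore
$$Z_N(\kappa,p)\big/Z_1(\kappa^N,\Lambda)\quad\text{is independent of }\kappa.\tag{7}$$

We evaluate this ratio as $\kappa\to0$. By [NY, Theorem 2.11], $\Omega_\lambda$ consists of those terms of
$$\sum_{s\in\lambda}\big(q^{a(s)+1}\kappa^{-\ell(s)}+q^{-a(s)}\kappa^{\ell(s)+1}\big)$$
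whose $\kappa$-exponent is divisible by $N$. Here the arm $a(s)$ is measured in the $q$-direction, and the leg $\ell(s)$ along columns, in the $\kappa$-direction.

As $\kappa\to0$, $\varphi(w)$ tends to $1$ if the $\kappa$-exponent of $w$ is positive, and to $t$ if it is negative. If $\lambda$ has $m_k$ columns of length $k$, its term therefore tends to
$$\prod_k\big(t^{\lfloor(k-1)/N\rfloor}p_{l,k}\big)^{m_k}\frac{(tq;q)_{m_k}}{(q;q)_{m_k}}.$$
By (6), $Z_N$ tends to $\operatorname{PE}\big[\varphi(q)\sum_{k=1}^Np_{l,k}/(1-t\Lambda)\big]$. So the ratio (7) equals
$$\operatorname{PE}\Big[\varphi(q)\sum_{k=1}^{N-1}p_{l,k}/(1-t\Lambda)\Big].$$

Finally, the $q,t$-Nekrasov–Okounkov formula [RW, Theorem 1.3], with their $(q,t,u,T)$ equal to our $(q,\kappa^{-1},t,tp)$, states that
$$Z_1(\kappa,p)=\operatorname{PE}\big[\varphi(q)\varphi(\kappa)p/(1-tp)\big].$$
This proves the formula for $Z^+_{\rm adj}$. The formula for $Z^-_{\rm adj}$ follows from part (a). ∎

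## 4. Proofs of Theorem 2 and Corollary 4

Each coefficient of (3) is a rational identity. So we may assume that $q,\kappa,a_\alpha$ are multiplicatively independent positive reals with $q,\kappa<1$, and that some $\rho_0$ satisfies
$$a_\alpha<\rho_0<a_\alpha/(q\kappa)\quad\text{for all }\alpha.$$
The possible stable boxes $a_\alpha q^j\kappa^k$ are then distinct, and they accumulate only at $0$.

For coloured variables $x,x'$ of colours $i,j$, put
$$k(x,x')=\left(\frac{1-x/x'}{1-qx/x'}\right)^{\delta_{i,j}}\left(\frac{1-q\kappa x/x'}{1-\kappa x/x'}\right)^{\delta_{i+1,j}}.$$
Put $b=1/(1-q)$ if $N>1$, and $b=(1-q\kappa)/((1-q)(1-\kappa))$ if $N=1$. For a family $y=(y_s)$ with $d_i$ variables of colour $i$, set
$$K_d(y)=b^{|d|}\prod_{s\ne s'}k(y_s,y_{s'}),\qquad Dy=\frac1{\prod_id_i!}\prod_s\frac{dy_s}{2\pi\sqrt{-1}\,y_s}.$$
We evaluate in two ways the integral
$$\mathcal I_v=\int_{|y_s|=\rho_0}K_v(y)\prod_sf_{c(s)}(y_s)\,Dy.$$

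### 4.1 Shrinking the contour

For a stable fixed point $\lambda$ and a variable $y$ of colour $i$, put
$$f_{i,\lambda}(y)=f_i(y)\prod_{x\in\lambda}k(x,y)k(y,x).$$

**Lemma 8.** The poles of $f_{i,\lambda}$ in $\mathbb C^*$ lie among the addable boxes $x$ of colour $i$ and the points $x/(q\kappa)$ with $x$ addable of colour $i+1$. At an addable box $x$ of colour $i$ the pole is at most simple, and
$$b\,z_\lambda\operatorname*{Res}_{y=x}f_{i,\lambda}(y)\frac{dy}y=z_{\lambda\cup x}.$$

*Proof.* We use the standard identity
$$S:=W-(1-q)(1-\kappa)V=\sum_{x\text{ addable}}x-q\kappa\sum_{x\text{ removable}}x,$$
in which $\kappa$ raises colour by one. Write $S_i/y+q\kappa yS_{i+1}^*=\sum_wn_ww$. Expanding the definitions gives
$$f_{i,\lambda}(y)=m_i(y)\prod_w(1-w)^{-n_w}.$$
This locates the poles. If $x$ is addable, its coefficient in $S$ is $1$, and the coefficient of $q\kappa x$ is $0$. So $1-x/y$ is the only factor $1-w$ that vanishes at $y=x$, and it has exponent $-1$.

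By (1), adding a weight $y$ to $V_i$ changes $\Omega_\lambda$ by
$$S_i/y+q\kappa yS_{i+1}^*+(q-1)+\delta_{N,1}\kappa(1-q).$$
At $y=x$ the term $x/y$ cancels the term $-1$. The terms $q+\delta_{N,1}\kappa(1-q)$ contribute the factor $b$. This gives the residue formula. ∎

**Lemma 9.** Let $\Gamma_d=\int_{|y_s|=1}K_d\,Dy$. Then
$$\mathcal I_n=\sum_{v+d=n}Z_v^+\,\Gamma_d\prod_i(u_iq^{v_{i-1}-v_i})^{d_i}=\sum_{v+d=n}Z_v^-\,\Gamma_d\prod_i(u_i'q^{v_{i+1}-v_i})^{d_i}.$$

*Proof.* Let $0<\rho\le\rho_0$, with $\rho$ not a possible box. Write $\lambda>\rho$ if all boxes of $\lambda$ exceed $\rho$. Define
$$F(\rho)=\sum_{\substack{\lambda>\rho\\ v(\lambda)+d=n}}z_\lambda\int_{|y_s|=\rho}K_d(y)\prod_sf_{c(s),\lambda}(y_s)\,Dy.$$
Then $F(\rho_0)=\mathcal I_n$. We claim that $F$ is constant.

Since all variables lie on one circle, no pole of $K_d$ is ever met. If $\lambda>\rho$, the poles $x/(q\kappa)$ of Lemma 8 exceed $\rho$. Indeed, either $x=a_\alpha$, or one of $x/q$ and $x/\kappa$ belongs to $\lambda$. So $F$ can change only when $\rho$ crosses a possible box $x$, say of colour $i$.

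Take $\rho_-<x<\rho_+$ close to $x$. In each term of $F(\rho_+)$, move the circles one at a time to radius $\rho_-$. Residues occur only if $x$ is addable to $\lambda$, and only at $y_s=x$ with $c(s)=i$. A residue in two such variables is zero, because the poles are simple and $K_d$ vanishes when the two variables coincide.

By Lemma 8, the $d_i$ single residues add up to the term of $F(\rho_-)$ indexed by $\lambda\cup x$. Every new term of $F(\rho_-)$ arises exactly once in this way, since its smallest box $x$ is removable. This proves the claim.

Now let $\rho\to0$. The kernel $K_d$ is invariant under simultaneous scaling, and
$$f_{i,\lambda}(0)=u_iq^{v_{i-1}(\lambda)-v_i(\lambda)}.$$
This gives the first equality.

For the second, substitute $y\mapsto1/(q\kappa y)$ and change the colour $i$ of each variable to $-i-1$. Also replace $a_\alpha$ by $a_\alpha^{-1}$ and $c(\alpha)$ by $-c(\alpha)$. This preserves (1), the kernel, and the form of the $f_i$. The new radius $1/(q\kappa\rho_0)$ satisfies the required inequalities. The substitution exchanges stable with co-stable fixed points, $0$ with $\infty$, and $v_{i-1}$ with $v_{i+1}$. Apply the first equality. ∎

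### 4.2 The unframed integral

We use the Cauchy identity and the orthogonality of Hall–Littlewood polynomials [Ma, III.4 and VI.9]:
$$\prod_{j,k}\frac{1-qx_jy_k}{1-x_jy_k}=\sum_\mu P_\mu(x;q)Q_\mu(y;q),$$
$$\int_{|y_j|=1}P_\mu(y;q)Q_\nu(y^{-1};q)\prod_{j\ne k}\frac{1-y_j/y_k}{1-qy_j/y_k}\,Dy=\delta_{\mu\nu}\frac{(1-q)^n}{(q;q)_{n-\ell(\mu)}}.$$
The second identity is in $n$ variables, for partitions of length at most $n$. The polynomials vanish for longer partitions.

In $K_d$, expand the factors joining colours $i$ and $i+1$ by the Cauchy identity. The expansions converge uniformly because $\kappa<1$. For $N=1$, the diagonal factors are supplied by $b$. Orthogonality forces all $N$ partitions to agree, so
$$\Gamma_d=\sum_{\ell(\mu)\le\min_id_i}\frac{\kappa^{N|\mu|}}{\prod_i(q;q)_{d_i-\ell(\mu)}}.$$
Consequently
$$\sum_d\Gamma_dp^d=\frac1{(\kappa^N\Lambda;\kappa^N)_\infty\prod_i(p_i;q)_\infty}.$$
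Together with Lemma 9, this proves (3).

### 4.3 Solving the relation

Define linear operators on power series by
$$Lp^v=\frac{p^v}{\prod_i(u_iq^{v_{i-1}-v_i}p_i;q)_\infty},\qquad L'p^v=\frac{p^v}{\prod_i(u_i'q^{v_{i+1}-v_i}p_i;q)_\infty},$$
$$Rp^v=\sum_dp^{v+d}\prod_i\frac{(u_iq^{v_{i-1}+d_{i-1}-v_i-d_i})^{d_i}}{(q^{-1};q^{-1})_{d_i}}.$$
All three commute with multiplication by $\Lambda$. The $q$-binomial theorem gives
$$\sum_{d+e=n}\frac{\xi^d\eta^e}{(q^{-1};q^{-1})_d\,(q;q)_e}=\prod_{k=1}^n\frac{\eta-q^k\xi}{1-q^k}.$$

Apply this at each vertex with $\xi=u_iq^{v_{i-1}+n_{i-1}-v_i-n_i}$. The coefficient of $p^{v+n}$ in $RL'p^v$ is then the double product in (4). The coefficient of $p^{v+n}$ in $RLp^v$ is
$$\prod_i(u_iq^{v_{i-1}-v_i})^{n_i}\prod_{k=1}^{n_i}\frac{1-q^{n_{i-1}-n_i+k}}{1-q^k}.$$
This vanishes if $n_{i-1}<n_i$ for some $i$. So only $n=(j,\dots,j)$ contributes, with value $(\prod_iu_i)^j$. Hence $RL$ is multiplication by $(1-U)^{-1}$. Applying $R$ to (3) proves (4). ∎

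### 4.4 Proof of Corollary 4

The adjoint formula is the limit of Theorem 1(a), since $\varphi(q^n)\to1+\bar t/\bar q$.

In (4), the prefactor tends to $(1-\Lambda)^{1-\bar q\sum_is_i/(N\bar\kappa)}$. The double product tends to
$$\prod_i\binom{c_i+n_{i-1}}{n_i},\qquad c_i=s_i+v_{i-1}-v_{i+1}.$$
The Lagrange–Good formula states that if $z_i(p)=p_ih_i(z(p))$, then
$$\sum_np^n\,[z^n]\Big(\Phi(z)\prod_ih_i(z)^{n_i}\Big)=\frac{\Phi(z)}{\det(\delta_{ij}-p_i\partial_jh_i)}\bigg|_{z=z(p)}.$$
Take $h_i=1+z_{i+1}$ and $\Phi=\prod_i(1+z_i)^{c_i}$. Then $1+z_i(p)=y_i$, and the determinant is $1-\Lambda$. Thus
$$\sum_np^n\prod_i\binom{c_i+n_{i-1}}{n_i}=\frac1{1-\Lambda}\prod_iy_i^{s_i}\Big(\frac{y_{i+1}}{y_{i-1}}\Big)^{v_i}.$$
Summing over $v$ gives the result. ∎

## 5. Proof of Theorem 3

We use the change-of-variables formula of Borisov and Libgober [BL], in its equivariant form [W].

> Let $f:Y\to M$ be a proper birational equivariant map of smooth $T$-varieties. Suppose $K_{Y/M}=\sum_k c_kD_k$ has simple normal crossings. Then the class
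> $$\prod_j\frac{\xi_j\,\theta(te^{-\xi_j})}{\theta(e^{-\xi_j})}\prod_k\frac{\theta(t^{1+c_k}e^{-D_k})\,\theta(t)}{\theta(te^{-D_k})\,\theta(t^{1+c_k})},$$
> where the $\xi_j$ are the equivariant Chern roots of $TY$, pushes forward to the corresponding class of $M$ with no divisor factors.

Suppose first that $N=r_1=1$. Then the substitution $V\mapsto(q\kappa)^{-1}V^*$, $W\mapsto W^*$ in (1) shows that the two sums agree term by term. Exclude this case from now on. The hypothesis then gives
$$\sum_id_ir_i=\sum_id_ir_{i+1}>\min_id_i\qquad\text{for }0\ne d\le v.\tag{8}$$

**The two varieties are birational.** Each $C_{\mathcal O}$ in §3.2 has the dimension of its group. The pairs with $B$ invertible and $d=(n,\dots,n)$ form the product of $GL_n^{N-1}$ with an open subset of the commuting variety of $n\times n$ matrices. That commuting variety has dimension $n^2+n$. The Fitting decomposition therefore gives
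$$\dim C_d\le\dim G_d+\min_id_i.$$
Hence the strata of Proposition 6 satisfy
$$\dim S_d\le\dim G_v+\sum_iv_i(r_i+r_{i+1})-\Big(\sum_id_ir_i-\min_id_i\Big).$$
The same bound holds for the second stratification. By (8), the complements of $X_v^+$ and $X_v^-$ in $X_v$ have dimension less than $\dim G_v+\sum_iv_i(r_i+r_{i+1})$, which is the pure dimension of $X_v^\pm$. So $M^\circ=(X_v^+\cap X_v^-)/G_v$ is dense in both $M_v^+$ and $M_v^-$.

**They have compatible volume forms.** The equation $[A,B]+IJ=0$ is transverse along $X_v^+\cup X_v^-$. Dividing a linear volume form on the ambient space by one on the target of the equation gives a nowhere vanishing top form on this union.

The group $G_v$ scales this form by $\prod_i\det_i^{\,r_i-r_{i+1}}$, which is trivial by hypothesis. Contract the form with a nonzero top polyvector of $\operatorname{Lie}G_v$. The result descends to nowhere vanishing top forms $\omega^\pm$ on $M_v^\pm$ that agree on $M^\circ$.

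**Conclusion.** Let $Y$ be an equivariant resolution of the closure of $M^\circ$ in the fibre product of $M_v^+$ and $M_v^-$ over $X_v/\!/G_v$. Both maps $Y\to M_v^\pm$ are proper and birational. The forms $\omega^\pm$ pull back to the same form on $Y$, so $K_{Y/M_v^+}=K_{Y/M_v^-}$. After further equivariant blow-ups, this divisor has simple normal crossings.

The elliptic classes of $M_v^+$ and $M_v^-$ are thus pushforwards of a single class on $Y$. Since $Y^T$ is complete, we can integrate that class by localization. Both sides of Theorem 3 equal this integral. ∎

## 6. Dictionary with the conjectures of Ohkawa and Shiraishi

The parameters called $q,\kappa$ in [OS] are $\mathsf q=q^{-1}$ and $\mathsf k=\kappa^{-1}$ here. Their $e_{(i,\alpha)}$ are our $a_\alpha$.

We have $\varphi(q)=(t-\mathsf q)/(1-\mathsf q)$. Writing the plethystic exponentials as infinite products turns Theorem 1(b) into their Conjecture 1.3(1). It turns Theorem 1(a) into the formula of their Theorem 1.4, which contains Conjecture 1.3(2). In those displayed formulas the checked series is our $Z^+_{\rm adj}$, the one that begins with $p_l$ in rank one.

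For Conjecture 1.5, use the matter (2), so that
$$u_i=\prod_{c(\alpha)=i}\frac{\mu_\alpha}{a_\alpha},\qquad u_i'=\prod_{c(\alpha)=i+1}\frac{a_\alpha}{\nu_\alpha}.$$
Note that
$$\frac1{(\kappa^NU;\kappa^N)_\infty}=(U;\mathsf k^N)_\infty,\qquad\frac1{(q;q)_l}=\frac{(-1)^l\mathsf q^{l(l+1)/2}}{(\mathsf q;\mathsf q)_l}.$$
Put $\Delta(v)=\sum_i(v_i^2-v_iv_{i+1})$. The operator $p^v\mapsto\mathsf q^{-\Delta(v)/2}p^v$ commutes with multiplication by $\Lambda$. It sends the left side of (3) to
$$(U;\mathsf k^N)_\infty\sum_{v,l}\mathsf q^{-\Delta(v)/2}Z_v^+p^v\prod_i\frac{(-\mathsf q^{1/2}u_ip_i)^{l_i}}{(\mathsf q;\mathsf q)_{l_i}}\,\mathsf q^{\left(l_il_{i+1}+v_i(l_{i-1}-l_{i+1})\right)/2}.$$
It sends the right side to the same expression with $Z^-,u',U'$, and with $l_{i+1}-l_{i-1}$ in place of $l_{i-1}-l_{i+1}$. The equality of these two series is Conjecture 1.5, in which the checked series is our $Z^-_{\rm fund}$.

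## References

* [AKL] N. Arbesfeld, M. Kool, T. Laarakker, *Vafa–Witten invariants from wall-crossing for framed sheaves*, arXiv:2602.07898.
* [AMSS] P. Aluffi, L. Mihalcea, J. Schürmann, C. Su, *Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem*, Ann. Sci. Éc. Norm. Supér. 57 (2024).
* [BL] L. Borisov, A. Libgober, *McKay correspondence for elliptic genera*, Ann. of Math. 161 (2005).
* [FF] W. Feit, N. Fine, *Pairs of commuting matrices over a finite field*, Duke Math. J. 27 (1960).
* [FM] G. Felder, M. Müller-Lennert, *Analyticity of Nekrasov partition functions*, Comm. Math. Phys. 364 (2018).
* [FR] M. Finkelberg, L. Rybnikov, *Quantization of Drinfeld Zastava in type A*, J. Eur. Math. Soc. 16 (2014).
* [FRW] L. Fehér, R. Rimányi, A. Weber, *Motivic Chern classes and K-theoretic stable envelopes*, Proc. Lond. Math. Soc. 122 (2021).
* [HLNR] M. Hallnäs, E. Langmann, M. Noumi, H. Rosengren, *Higher order deformed elliptic Ruijsenaars operators*, Comm. Math. Phys. 392 (2022).
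* [HYY] C. Hwang, P. Yi, Y. Yoshida, *Fundamental vortices, wall-crossing, and particle-vortex duality*, JHEP 05 (2017) 099.
* [K] Y. Kajihara, *Euler transformation formula for multiple basic hypergeometric series of type A and some applications*, Adv. Math. 187 (2004).
* [L] H. Liu, *Invariance of elliptic genus under wall-crossing*, arXiv:2405.12587.
* [LP] L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990).
* [LSW] R. Langer, M. Schlosser, S. O. Warnaar, *Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald polynomial conjecture*, SIGMA 5 (2009) 055.
* [Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
* [Mo] S. Mozgovoy, *Wall-crossing formulas for framed objects*, arXiv:1104.4335.
* [Na] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, AMS, 1999.
* [NY] H. Nakajima, K. Yoshioka, *Instanton counting on blowup. I*, Invent. Math. 162 (2005).
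* [O] R. Ohkawa, *Wall-crossing between stable and co-stable ADHM data*, Lett. Math. Phys. 108 (2018).
* [OS] R. Ohkawa, J. Shiraishi, *K-theoretic wall-crossing formulas and multiple basic hypergeometric series*, arXiv:2402.04571.
* [OY] R. Ohkawa, Y. Yoshida, *Wall-crossing for vortex partition function and handsaw quiver variety*, arXiv:2208.00435.
* [RW] E. Rains, S. O. Warnaar, *A Nekrasov–Okounkov formula for Macdonald polynomials*, J. Algebraic Combin. 48 (2018).
* [W] R. Waelder, *Equivariant elliptic genera and local McKay correspondences*, Asian J. Math. 12 (2008).
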